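# A short proof of the Abels–Grubb–Wood theorem on Kreĭn resolvent formulas for nonsmooth boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Grubb and Wood classified the closed realizations of a nonselfadjoint strongly elliptic operator with $H^1_q$ coefficients on a $B^{3/2}_{p,2}$ domain, and proved a Kreĭn resolvent formula for each of them. Their proof rests on a nonsmooth Boutet de Monvel calculus. We give a self-contained proof from textbook facts about Sobolev spaces. For $n\ge3$ it also covers the critical exponents $p=2(n-1)$ and $q=n$.

## 1. The theorem

### Setting

Let $n\ge 2$, $2<p<\infty$ and $2<q\le\infty$, with
$$p\ge 2(n-1),\qquad q\ge n .$$
Let $\Omega\subset\mathbb R^n$ be open, with boundary $\Sigma$ and interior unit normal $\nu$. Either $\Sigma$ is compact, or $\Omega$ coincides with $\mathbb R^n_+$ outside a ball. Near each boundary point, in suitable Cartesian coordinates, $\Omega$ is the epigraph of a Lipschitz function $h\in B^{3/2}_{p,2}(\mathbb R^{n-1})$. By the description of Besov spaces through differences [T, §2.5.12],
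$$\int_0^1\frac{\omega(t)^2}{t^2}\,dt<\infty,\qquad \omega(t)=\sup_{|y|\le t}\|\nabla h(\cdot-y)-\nabla h\|_{L^p}. \tag{1}$$

Consider the formally adjoint operators and their conormal derivatives
$$\begin{aligned}
Au&=-\operatorname{div}(a\nabla u+du)+b\cdot\nabla u+cu, &\chi u&=\nu\cdot\gamma_0(a\nabla u+du),\\
A'v&=-\operatorname{div}(a^*\nabla v+\bar bv)+\bar d\cdot\nabla v+\bar cv, &\chi' v&=\nu\cdot\gamma_0(a^*\nabla v+\bar bv),
\end{aligned}$$
where $\gamma_0$ is the trace. The coefficients are complex, the entries of $a,b,d$ are bounded, and $\nabla a,\nabla b,\nabla d,c\in L^q(\Omega)+L^\infty(\Omega)$. The matrix $a$ is *elliptic*: $\operatorname{Re}(a\xi\cdot\xi)\ge c_0|\xi|^2$ for real $\xi$, with $c_0>0$. These hypotheses are symmetric in $A$ and $A'$. A prime always denotes the corresponding object for $A'$.

The setting of [AGW, Assumption 2.18] is included. There $d=0$, $p>2(n-1)$ and $q>n$, and the Lipschitz and boundedness conditions follow from Sobolev embedding.

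Write $H^s=H^s(\Omega)$, with norm $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$. The spaces $\mathcal H^s=H^s(\Sigma)$ are defined by graph coordinates for $0\le s\le\frac32$. The space $\mathcal H^{-s}$ is the antidual of $\mathcal H^s$, with pairing extending that of $L^2(\Sigma)$.

In $L^2=L^2(\Omega)$, let $A_{\min}$ be the closure of $A|_{C_c^\infty}$ and let $A_{\max}=(A'|_{C_c^\infty})^*$. Give $\mathcal D=D(A_{\max})$ the graph norm. A *realization* is an operator between $A_{\min}$ and $A_{\max}$. The Dirichlet realization $A_\gamma$ has domain $\mathcal D\cap H^1_0$. Its resolvent set is nonempty (§3), and as in [AGW] we add a constant to $A$ so that $0\in\rho(A_\gamma)$. Put $R_\lambda=(A_\gamma-\lambda)^{-1}$.

**Theorem 1.** *In (A), (B) and (D), let $\lambda\in\rho(A_\gamma)$.*

**(A)** *$D(A_\gamma)=H^2\cap H^1_0$ and $D(A_{\min})=H^2_0$. The space $H^2$ is dense in $\mathcal D$, and $(\gamma_0,\chi)$ extends continuously to $\mathcal D\to\mathcal H^{-1/2}\times\mathcal H^{-3/2}$, with*
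$$(Au,v)-(u,A'v)=(\chi u,\gamma_0v)-(\gamma_0u,\chi'v)\qquad(u\in\mathcal D,\ v\in H^2).\tag{2}$$
*The map $(A-\lambda,\gamma_0)$ is an isomorphism $\mathcal D\to L^2\times\mathcal H^{-1/2}$ and $H^2\to L^2\times\mathcal H^{3/2}$. Its inverse is written $(f,g)\mapsto R_\lambda f+K_\lambda g$.*

**(B)** *Let $P_\lambda=\chi K_\lambda$ be the Dirichlet-to-Neumann map. Then $\Gamma_\lambda=\chi-P_\lambda\gamma_0$ maps $\mathcal D$ continuously onto $\mathcal H^{1/2}$, and*
$$(Au,v)-(u,A'v)=(\Gamma_\lambda u,\gamma_0v)-(\gamma_0u,\Gamma'_{\bar\lambda}v)\qquad(u\in\mathcal D,\ v\in D(A'_{\max})).\tag{3}$$
*Moreover, $P_0-P_\lambda=-\lambda (K_0')^*K_\lambda$ is bounded $\mathcal H^{-1/2}\to\mathcal H^{1/2}$.*

**(C)** *The closed realizations $\widetilde A$ correspond bijectively to the triples $(X,Y,L)$, where $X,Y\subset\mathcal H^{-1/2}$ are closed subspaces and $L:X\to Y^*$ is closed and densely defined. If $i_Y$ denotes the inclusion of $Y$, the correspondence is*
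$$D(\widetilde A)=\{u\in\mathcal D:\ \gamma_0u\in D(L),\ \ i_Y^*(\chi u-P_0\gamma_0u)=L\gamma_0u\}.\tag{4}$$
*Here $D(L)=\gamma_0D(\widetilde A)$, and $\widetilde A^*$ corresponds to $(Y,X,L^*)$.*

**(D)** *Put $L^\lambda=L+i_Y^*(P_0-P_\lambda)$ on $D(L)$. Then (4) also holds with $P_\lambda,L^\lambda$ in place of $P_0,L$. Let $W_{\bar\lambda}=K'_{\bar\lambda}Y\subset L^2$, and let $\gamma_{W_{\bar\lambda}}:W_{\bar\lambda}\to Y$ be the restriction of $\gamma_0$. Then*
$$\ker(\widetilde A-\lambda)=K_\lambda\ker L^\lambda,\qquad \operatorname{ran}(\widetilde A-\lambda)=\gamma_{W_{\bar\lambda}}^*\operatorname{ran}L^\lambda+W_{\bar\lambda}^\perp .$$
*We have $\lambda\in\rho(\widetilde A)$ if and only if $L^\lambda:D(L)\to Y^*$ is bijective, and then*
$$(\widetilde A-\lambda)^{-1}=R_\lambda+K_\lambda(L^\lambda)^{-1}(K'_{\bar\lambda}i_Y)^*.\tag{5}$$

**(E)** *The function*
$$M_L(\lambda)=\gamma_0\bigl(I-(\widetilde A-\lambda)^{-1}(A_{\max}-\lambda)\bigr)R_0\,\gamma_{W_0}^*\in\mathcal L(Y^*,X)$$
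*is holomorphic on all of $\rho(\widetilde A)$. It equals $-(L^\lambda)^{-1}$ on $\rho(\widetilde A)\cap\rho(A_\gamma)$.*

Parts (C)–(E) are the main result of [AGW], Theorems 6.3–6.5. Parts (A) and (B) give the analytic statements on which it rests, including Theorems 5.2 and 6.1 there.

### Previous work and what is new

For smooth data the classification is due to Grubb [G68], building on Kreĭn, Vishik and Birman. The $M$-function formulation is due to Brown, Grubb and Wood [BGW]. Domains of class $C^{1,1}$ were treated by Grubb [G08] and by Posilicano and Raimondi [PR].

For selfadjoint realizations of the Laplacian, Gesztesy and Mitrea [GM] treated quasi-convex domains, and Behrndt and Micheler [BM] treated Lipschitz domains. Both use nonstandard boundary spaces. Behrndt [B] gives abstract Kreĭn formulas for adjoint pairs.

The only proof I know of Theorem 1 for these rough coefficients and domains is that of [AGW]. It constructs a parametrix in a calculus of boundary operators with Hölder symbols, using order reductions and Agmon's additional variable. Separately, Maz'ya and Shaposhnikova [MS, Ch. 14] developed a sharp $W^{2,p}$ regularity theory for domains whose charts have small Sobolev multiplier norm. We use neither theory.

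**The simplification** is to work with one algebra of coefficients: bounded functions whose gradients are infinitesimally bounded multipliers from $H^1$ to $L^2$.

1. This algebra contains the coefficients of $A$ and survives flattening of the boundary. Within it, $H^2$ regularity follows by differentiating the equation once. No symbols, frozen coefficients, small Lipschitz constants or Besov product theorems are needed.
2. Everything else follows from one identity, (13) below. The density of $H^2$ in $\mathcal D$ and the description of $D(A_{\min})$, which [AGW] derives from a separate whole-space problem, are by-products. No abstract extension theorem is quoted.
3. Continuity of $a$ and $\nu$ is never used. This gives the critical exponents, which [AGW] excludes.

Sections 2–4 contain the entire proof. Section 5 is not needed for it. There we reverse the logic of [AGW], deducing the intermediate Sobolev estimates and the principal parts of $K_\lambda$ and $P_\lambda$ from Theorem 1. We do not reproduce the resolvent parametrix of [AGW] with its large-$\lambda$ estimates, the unsmoothed symbol formulas, or the applications in its Section 7.

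The individual devices are classical. The flattening map is associated with Nečas and with Dahlberg, Kenig and Stein. Treating its derivatives as multipliers is an idea of [MS], and the mixed-norm Hölder inequality below also appears in [AGW]. Tangential differentiation is Nirenberg's method, and absorption of $L^n$ gradients of coefficients goes back to Miranda [Mi]. Section 4 uses transposition [LM] and the viewpoint of [G68, MM].

Apart from basic functional analysis, the proof uses:

- Sobolev embedding, density of smooth functions and the divergence theorem on Lipschitz domains, and the trace theorem in a half-space (see [LM, Mc]);
- the Lax–Milgram lemma;
- the method of continuity [GT, Theorem 5.2]: if the bounded operators $(1-\theta)B_0+\theta B_1$, $0\le\theta\le1$, are uniformly bounded below and $B_0$ is onto, then $B_1$ is onto.

## 2. Coefficients, charts and traces

Let $G$ be $\Omega$, $\mathbb R^n$ or a Lipschitz epigraph. Call a function $V$ on $G$ *small* if for every $\varepsilon>0$ there is $C_\varepsilon$ such that
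$$\|Vu\|\le\varepsilon\|u\|_1+C_\varepsilon\|u\|\qquad(u\in H^1(G)).$$
Let $\mathcal M(G)$ be the set of bounded functions with small first derivatives. Both notions apply entrywise to vectors and matrices.

Every $V\in L^q+L^\infty$ is small. Indeed, $V$ is the sum of a bounded function and a function of arbitrarily small $L^q$ norm, and $H^1\subset L^{2q/(q-2)}$ for finite $q$. Hence $a,b,d\in\mathcal M(\Omega)$ and $c$ is small.

The product and chain rules give the following facts.

- $\mathcal M$ is an algebra. It contains $\Phi(m)$ whenever $m\in\mathcal M^k$ and $\Phi$ is smooth near the closure of the range of $m$.
- Smallness and $\mathcal M$ are preserved by bi-Lipschitz changes of variable.
- Multiplication by $m\in\mathcal M$ is bounded on $H^1$. Hence, for $m\in\mathcal M(\mathbb R^n_+)$, multiplication by $\gamma_0m$ is bounded on the trace space $H^{1/2}(\mathbb R^{n-1})$.

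In particular, $A:H^2\to L^2$ is bounded, and its lower-order terms are bounded $H^1\to L^2$.

We write points of $\mathbb R^n_+$ as $(x,t)$.

**Lemma 2.** *Let $G$ be the epigraph of a Lipschitz function $h$ satisfying (1). There is a smooth bi-Lipschitz diffeomorphism $F:\mathbb R^n_+\to G$ with $F(x,0)=(x,h(x))$ and $DF,(DF)^{-1}\in\mathcal M(\mathbb R^n_+)$. Composition with $F$ is an isomorphism of the spaces $H^k$, and of the spaces $H^k_0$, for $k=0,1,2$.*

*Proof.* Take $\beta\ge0$ smooth, compactly supported in the unit ball of $\mathbb R^{n-1}$, with integral $1$. Put $N=1+\|\nabla h\|_\infty$ and
$$\tilde h(x,t)=\int h(x-ty)\beta(y)\,dy,\qquad F(x,t)=(x,\;Nt+\tilde h(x,t)).$$
Both $|\nabla_x\tilde h|$ and $|\partial_t\tilde h|$ are at most $N-1$. So $\partial_tF_n\ge1$, and $F$ is a bi-Lipschitz diffeomorphism onto $G$.

Each first derivative of $\tilde h$ has the form $\int\nabla h(x-ty)\cdot\beta_1(y)\,dy$. Differentiating the convolution kernel, each second derivative has the form
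$$t^{-1}\int\nabla h(x-ty)\cdot\beta_2(y)\,dy,\qquad \int\beta_2=0,$$
with $\beta_2$ smooth and supported in the unit ball. Subtracting $\nabla h(x)$ under the integral gives
$$\|D^2F(\cdot,t)\|_{L^p}\le C\omega(t)/t,\qquad |D^2F|\le C/t .$$

Let $1/r=1/2-1/p$. Our assumptions on $p$ give $H^{1/2}(\mathbb R^{n-1})\subset L^r$, so $\sup_t\|v(\cdot,t)\|_{L^r}\le C\|v\|_1$. Hölder's inequality in $x$ for $t<t_0$ yields
$$\bigl\||D^2F|\,v\bigr\|^2\le C\Bigl(\int_0^{t_0}\frac{\omega(t)^2}{t^2}dt\Bigr)\|v\|_1^2+\frac C{t_0^2}\|v\|^2 .\tag{6}$$
By (1), $D^2F$ is small. Thus $DF\in\mathcal M$, and $(DF)^{-1}\in\mathcal M$ because $\det DF\ge1$.

Composition with $F$ preserves $L^2$, $H^1$ and $C_c^\infty$. The identity $\nabla(u\circ F)=(DF)^T(\nabla u)\circ F$ shows that it preserves $H^2$, in both directions. ∎

### Charts

Cover $\overline\Omega$ by finitely many open sets $U_j$ with $U_j\cap\Omega=U_j\cap G_j$. Here $U_0=\Omega$, $G_0=\mathbb R^n$ and $F_0=\mathrm{id}$. For $j\ge1$, $G_j$ is an epigraph and $F_j$ is given by Lemma 2. If $\Sigma$ is not compact, one $U_j$ is the exterior of a ball and $G_j=\mathbb R^n_+$.

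Choose smooth $\varphi_j,\eta_j,\zeta_j$ with values in $[0,1]$, bounded derivatives and supports in $U_j$. We require that $\sum\varphi_j=1$ on $\overline\Omega$, that $\eta_j=1$ near $\operatorname{supp}\varphi_j$, and that $\zeta_j=1$ near $\operatorname{supp}\eta_j$. Functions on $\partial G_j$ are identified with functions of $x\in\mathbb R^{n-1}$. For $0\le s\le\frac32$, the squared norm of $g$ in $\mathcal H^s$ is then $\sum_{j\ge1}\|\varphi_jg\|^2_{H^s(\mathbb R^{n-1})}$.

Fix $j$, write $F=F_j$ and $J=\det DF$, and put
$$a^{(j)}=\zeta_ja+(1-\zeta_j)I,\qquad \alpha=J\,(DF)^{-1}(a^{(j)}\circ F)(DF)^{-T}.$$
**The matrix $\alpha$ is again elliptic and belongs to $\mathcal M$.** For $u\in H^1(G_j)$ and $v=u\circ F$, a change of variables in the weak formulation gives
$$\operatorname{div}(\alpha\nabla v)=J\cdot\operatorname{div}(a^{(j)}\nabla u)\circ F\tag{7}$$
whenever either divergence is in $L^2$.

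For $j\ge1$, the last row of $J(DF)^{-1}$ is $(-\nabla_x\tilde h,1)$. Its trace is $\sigma_j\nu$, where $\sigma_j=(1+|\nabla h|^2)^{1/2}$. Therefore $\nu$ and $\sigma_j^{\pm1}$ are traces of elements of $\mathcal M$, and
$$\sigma_j\,\nu\cdot\gamma_0(a^{(j)}\nabla u)=\gamma_0(e_n\cdot\alpha\nabla v)\qquad(u\in H^2(G_j)).\tag{8}$$

**Lemma 3.** *The map $(\gamma_0,\chi):H^2\to\mathcal H^{3/2}\times\mathcal H^{1/2}$ is bounded and onto, with kernel $H^2_0$.*

*Proof.* Let $\langle D\rangle=(1-\Delta_x)^{1/2}$. By Lemma 2 and the half-space trace theorem, $\gamma_0:H^k\to\mathcal H^{k-1/2}$ is bounded for $k=1,2$. It has the bounded right inverse
$$E_0g=\sum_{j\ge1}\eta_j\,\bigl(e^{-t\langle D\rangle}\varphi_jg\bigr)\circ F_j^{-1}.$$
The map $\chi$ is bounded because $a\nabla u+du\in H^1$ and $\nu$ multiplies $H^{1/2}$.

Suppose $u\in H^2$ is supported in $\operatorname{supp}\eta_j$ and $\gamma_0u=0$. Then $v=u\circ F_j$ has $\gamma_0\nabla_xv=0$, so (8) becomes
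$$\chi u=m_j\,\gamma_0\partial_tv,\qquad m_j=\sigma_j^{-1}\gamma_0\alpha_{nn}.\tag{9}$$
By ellipticity, $m_j^{-1}$ is the trace of an element of $\mathcal M$. Hence
$$E_1\psi=\sum_{j\ge1}\eta_j\,\bigl(te^{-t\langle D\rangle}(m_j^{-1}\varphi_j\psi)\bigr)\circ F_j^{-1}$$
is bounded $\mathcal H^{1/2}\to H^2$, with $\gamma_0E_1\psi=0$ and $\chi E_1\psi=\psi$. Together with $E_0$, this proves surjectivity.

If $\gamma_0u=\chi u=0$, the same holds for each $\varphi_ju$. For $j\ge1$, (9) shows that $(\varphi_ju)\circ F_j$ has zero Cauchy data, so it lies in $H^2_0(\mathbb R^n_+)$. Thus $\varphi_ju\in H^2_0(G_j)$, which is trivially true for $j=0$ too. Multiplying approximating test functions by $\eta_j$ gives $\varphi_ju\in H^2_0(\Omega)$. The converse inclusion follows by continuity. ∎

Put $\mathfrak a(u,v)=(a\nabla u+du,\nabla v)+(b\cdot\nabla u+cu,v)$. The divergence theorem gives
$$(Au,v)=\mathfrak a(u,v)+(\chi u,\gamma_0v)\qquad(u\in H^2,\ v\in H^1).\tag{10}$$
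Since $\mathfrak a'(v,u)=\overline{\mathfrak a(u,v)}$, formula (2) holds for $u,v\in H^2$. In particular, $H^2\subset\mathcal D$ continuously.

## 3. Regularity for the Dirichlet problem

An elliptic matrix $\alpha\in\mathcal M(G)$ with ellipticity constant $c_0$ satisfies Gårding's inequality
$$\operatorname{Re}(\alpha\nabla v,\nabla v)\ge\tfrac{c_0}2\|v\|_1^2-C\|v\|^2\qquad(v\in H^1_0(G)).\tag{11}$$
To see this, split $\alpha$ into $\alpha^\pm=\frac12(\alpha\pm\alpha^T)$. The symmetric part satisfies $\operatorname{Re}(\alpha^+z\cdot\bar z)\ge c_0|z|^2$ for complex $z$ as well. For $v\in C_c^\infty$, integration by parts gives
$$(\alpha^-\nabla v,\nabla v)=-\sum_{i,k}\int(\partial_i\alpha^-_{ik})\,\partial_kv\;\bar v,$$
and this term is absorbed because $\nabla\alpha$ is small.

Consequently $\mathfrak a(\cdot,\cdot)+\Lambda(\cdot,\cdot)$ is coercive on $H^1_0$ for large $\Lambda$. The operator associated with $\mathfrak a$ on $H^1_0$ is $A_\gamma$. By Lax–Milgram, $-\Lambda\in\rho(A_\gamma)$ and $A_\gamma^*=A'_\gamma$.

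**Lemma 4.** *Let $G=\mathbb R^n_+$ or $\mathbb R^n$, and let $\alpha\in\mathcal M(G)$ be elliptic. If $v\in H^1_0(G)$ and $\operatorname{div}(\alpha\nabla v)\in L^2(G)$, then $v\in H^2(G)$.*

*Proof.* For $0\le\theta\le1$ put $\alpha^\theta=(1-\theta)I+\theta\alpha$ and $B_\theta=-\operatorname{div}(\alpha^\theta\nabla\,\cdot)+\Lambda$. By (11), we can fix $\Lambda\ge1$ such that, uniformly in $\theta$,
$$\|w\|_1\le C\|B_\theta w\|_{-1}\qquad(w\in H^1_0(G)).\tag{12}$$
Let $w\in H^2(G)\cap H^1_0(G)$ and $i<n$. Then $\partial_iw\in H^1_0(G)$ and
$$B_\theta\,\partial_iw=\partial_iB_\theta w+\operatorname{div}\bigl((\partial_i\alpha^\theta)\nabla w\bigr).$$
So (12), applied to $w$ and to the $\partial_iw$, bounds every derivative of order at most two, except $\partial_n^2w$, by
$$C\bigl(\|B_\theta w\|+\||\nabla\alpha|\,\nabla w\|\bigr).$$
Expanding $B_\theta w$ and dividing by $\alpha^\theta_{nn}$ gives the same bound for $\partial_n^2w$. Since $\nabla\alpha$ is small,
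$$\|w\|_2\le C\|B_\theta w\|+\tfrac12\|w\|_2+C\|w\|_1 .$$
With (12), this gives $\|w\|_2\le C\|B_\theta w\|$ uniformly in $\theta$.

The operator $B_0=-\Delta+\Lambda$ maps $H^2(G)\cap H^1_0(G)$ onto $L^2(G)$, by the Fourier transform and, in the half-space, odd reflection. By the method of continuity, so does $B_1$. Hence $B_1v=B_1w$ for some $w\in H^2(G)\cap H^1_0(G)$, and (12) gives $v=w$. ∎

Now let $u\in D(A_\gamma)$. The lower-order terms of $Au$ are in $L^2$, so $\operatorname{div}(a\nabla u)\in L^2$. Therefore
$$\operatorname{div}(a\nabla(\varphi_ju))=\varphi_j\operatorname{div}(a\nabla u)+a\nabla u\cdot\nabla\varphi_j+\operatorname{div}(u\,a\nabla\varphi_j)\in L^2 .$$
By (7) and Lemmas 4 and 2, $\varphi_ju\in H^2$ for every $j$. This proves
$$D(A_\gamma)=H^2\cap H^1_0 .$$
The same holds for $A'_\gamma$. By the closed graph theorem, $R_\lambda$ and $R_\lambda^*=R'_{\bar\lambda}$ are bounded $L^2\to H^2$.

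## 4. Proof of Theorem 1

### Traces on the maximal domain

For $u\in\mathcal D$, the functional $v\mapsto(Au,v)-(u,A'v)$ on $H^2$ has norm at most $C\|u\|_{\mathcal D}$. It vanishes on $C_c^\infty$, hence on $H^2_0$. By Lemma 3 for $A'$, it factors through $(\gamma_0,\chi')$.

So there is a unique pair $(\gamma_0u,\chi u)\in\mathcal H^{-1/2}\times\mathcal H^{-3/2}$ satisfying (2), and it depends continuously on $u$. By uniqueness, it is the usual pair when $u\in H^2$.

### The basic identity

Define
$$K_\lambda=(\chi'R_\lambda^*)^*:\mathcal H^{-1/2}\to L^2 .$$
Equivalently, $(K_\lambda g,(A'-\bar\lambda)v)=(g,\chi'v)$ for $v\in H^2\cap H^1_0$. Taking $v\in C_c^\infty$ shows that $K_\lambda g\in\ker(A_{\max}-\lambda)$. Comparison with (2) gives $\gamma_0K_\lambda g=g$, because $\chi'$ maps $H^2\cap H^1_0$ onto $\mathcal H^{1/2}$. Finally, (2) with $v=R_\lambda^*f$ and $f\in L^2$ arbitrary says that
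$$\boxed{\,u=R_\lambda(A-\lambda)u+K_\lambda\gamma_0u\qquad(u\in\mathcal D).\,}\tag{13}$$

Thus $(A-\lambda,\gamma_0):\mathcal D\to L^2\times\mathcal H^{-1/2}$ is an isomorphism with the stated inverse. Taking $u=E_0g$ in (13) shows that $K_\lambda:\mathcal H^{3/2}\to H^2$ is bounded, which gives the second isomorphism. Since $\mathcal H^{3/2}$ is dense in $\mathcal H^{-1/2}$, the space $H^2$ is dense in $\mathcal D$.

### Part (B) and the minimal domain

Applying $\chi$ to (13) gives
$$\Gamma_\lambda u=\chi R_\lambda(A-\lambda)u=(K'_{\bar\lambda})^*(A-\lambda)u .\tag{14}$$
Hence $\Gamma_\lambda:\mathcal D\to\mathcal H^{1/2}$ is bounded, and
$$P_\lambda-P_0=\Gamma_0K_\lambda=\lambda(K_0')^*K_\lambda .$$

To prove (3), put $f=(A-\lambda)u$ and $f'=(A'-\bar\lambda)v$. By (13), the left side of (3) is
$$(f,\,R_\lambda^*f'+K'_{\bar\lambda}\gamma_0v)-(R_\lambda f+K_\lambda\gamma_0u,\,f').$$
The resolvent terms cancel, and (14) identifies the other two with the right side.

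For $w\in H^2\cap H^1_0$ we have $(\gamma_0,\Gamma_\lambda)(w+K_\lambda g)=(g,\chi w)$. So (13) and Lemma 3 show that
$$(\gamma_0,\Gamma_\lambda):\mathcal D\to\mathcal H^{-1/2}\times\mathcal H^{1/2}\quad\text{is onto, with kernel }H^2_0.\tag{15}$$
In particular, $H^2_0$ is closed in $\mathcal D$. Test functions are dense in it, so $D(A_{\min})=H^2_0$. This completes (A) and (B).

### Part (C)

By (15), closed realizations correspond bijectively to closed subspaces
$$\Theta=(\gamma_0,\Gamma_0)D(\widetilde A)\subset\mathcal H^{-1/2}\times\mathcal H^{1/2}.$$
Given $\Theta$, let $D(L)$ be its projection to the first factor, and let $X=\overline{D(L)}$. Let $Y\subset\mathcal H^{-1/2}$ be the annihilator of $\Theta_0=\{\psi:(0,\psi)\in\Theta\}$.

The map $i_Y^*:\mathcal H^{1/2}\to Y^*$ is onto with kernel $\Theta_0$. Hence setting $Lg=i_Y^*\psi$ for $(g,\psi)\in\Theta$ defines an operator, and
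$$\Theta=\{(g,\psi):g\in D(L),\ i_Y^*\psi=Lg\}.$$
The graph of $L$ is $\Theta/(\{0\}\times\Theta_0)$, so it is closed. Conversely, for any triple $(X,Y,L)$ this formula defines a closed $\Theta$, from which the construction recovers the triple. This proves (4).

The adjoint $\widetilde A^*$ is a realization of $A'$. By (3), $v\in D(A'_{\max})$ lies in its domain exactly when
$$(\psi,\gamma_0v)=(g,\Gamma_0'v)\quad\text{for all }(g,\psi)\in\Theta .$$
Taking $g=0$ forces $\gamma_0v\in Y$. The condition then says that $\gamma_0v\in D(L^*)$ and $L^*\gamma_0v=i_X^*\Gamma_0'v$.

### Part (D)

Since $\Gamma_\lambda=\Gamma_0+(P_0-P_\lambda)\gamma_0$, the boundary condition in (4) is equivalent to $i_Y^*\Gamma_\lambda u=L^\lambda\gamma_0u$. Put $S_\lambda=(K'_{\bar\lambda}i_Y)^*$. By (13) and (14), the solutions of $(\widetilde A-\lambda)u=f$ are exactly
$$u=R_\lambda f+K_\lambda g,\qquad g\in D(L),\quad L^\lambda g=S_\lambda f.\tag{16}$$

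On $\ker(A'_{\max}-\bar\lambda)$ the graph norm is equivalent to the $L^2$ norm. So by (A), $W_{\bar\lambda}$ is closed in $L^2$ and $\gamma_{W_{\bar\lambda}}$ is an isomorphism. With $\operatorname{pr}$ denoting orthogonal projection,
$$S_\lambda=(\gamma_{W_{\bar\lambda}}^*)^{-1}\operatorname{pr}_{W_{\bar\lambda}},$$
and in particular $S_\lambda$ is onto $Y^*$. The kernel formula, the range formula, the invertibility criterion and (5) can now be read from (16). The inverses are bounded because $\widetilde A$ and $L^\lambda$ are closed.

### Part (E)

On $\rho(\widetilde A)$, the resolvent is holomorphic with values in $\mathcal L(L^2,D(\widetilde A))$. Also $\gamma_0R_0=0$. So $M_L$ is holomorphic with values in $\mathcal L(Y^*,X)$.

Let $\lambda\in\rho(\widetilde A)\cap\rho(A_\gamma)$ and $y\in Y^*$. Put $w=R_0\gamma_{W_0}^*y$ and $f=(A-\lambda)w$. Then $R_\lambda f=w$. Since $S_\lambda=i_Y^*\chi R_\lambda$,
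$$S_\lambda f=i_Y^*\chi w=S_0\gamma_{W_0}^*y=y .$$
By (5), $(\widetilde A-\lambda)^{-1}f=w+K_\lambda(L^\lambda)^{-1}y$. Hence $M_L(\lambda)y=-(L^\lambda)^{-1}y$. ∎

**Remark.** This is the same parametrization as in [G68, AGW]. Put $V_\lambda=K_\lambda X$ and $T^\lambda=\gamma_{W_{\bar\lambda}}^*L^\lambda\gamma_0|_{V_\lambda}$. By (C), $X$ and $Y$ are the closures of $\gamma_0D(\widetilde A)$ and $\gamma_0D(\widetilde A^*)$. Equation (16) becomes $T^\lambda K_\lambda\gamma_0u=\operatorname{pr}_{W_{\bar\lambda}}(A-\lambda)u$, which is Grubb's defining equation for $T^\lambda:V_\lambda\to W_{\bar\lambda}$.

## 5. Two consequences

This section uses complex interpolation. The spaces $H^s(\Omega)$, defined by restriction, form an interpolation scale, because Lipschitz domains have an extension operator independent of $s$ [R].

So do the spaces $\mathcal H^s$, $|s|\le\frac32$. Indeed, multiplication by $\varphi_j$ or $\eta_j$ is bounded in both directions between $\mathcal H^s$ and $H^s(\mathbb R^{n-1})$ for $s=0,\frac12,\frac32$. For the last two values, lift to $H^1$ or $H^2$, use Lemma 2, and take the trace. The maps $g\mapsto(\varphi_jg)_j$ and $(g_j)_j\mapsto\sum\eta_jg_j$ therefore make $\mathcal H^s$, $0\le s\le\frac32$, a retract of a product of copies of $H^s(\mathbb R^{n-1})$. With their antiduals, these spaces form a Hilbert scale.

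Fix $\lambda\in\rho(A_\gamma)$ and let $Z^s=H^s\cap\ker(A_{\max}-\lambda)$.

### Intermediate Sobolev spaces

The next result contains [AGW, Theorem 5.4] and the isomorphism statement of [AGW, Theorem 4.1].

**Corollary 5.** *For $0\le s\le2$, the map $K_\lambda:\mathcal H^{s-1/2}\to Z^s$ is an isomorphism with inverse $\gamma_0$, and $P_\lambda:\mathcal H^{s-1/2}\to\mathcal H^{s-3/2}$ is bounded. For $1\le s\le2$, the map $(A-\lambda,\gamma_0):H^s\to H^{s-2}\times\mathcal H^{s-1/2}$ is an isomorphism.*

*Proof.* The bounds on $K_\lambda$ and $P_\lambda$ follow by interpolation between $s=0$ and $s=2$.

To bound $\gamma_0$ on $Z^s$, put $Q=((A'-\bar\lambda)E_1')^*:L^2\to\mathcal H^{-1/2}$. By (2), $Q=\gamma_0$ on $Z^0$. The multipliers in the formula for $E_1'$ act on $H^{-1/2}$ by duality, so Plancherel's theorem gives $\|E_1'\psi\|_1\le C\|\psi\|_{\mathcal H^{-1/2}}$. For $u\in H^1$, (10) for $A'$ gives
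$$(Qu,\psi)=\mathfrak a(u,E_1'\psi)-\lambda(u,E_1'\psi)+(\gamma_0u,\psi),$$
with the ordinary trace on the right. Hence $Q:H^1\to\mathcal H^{1/2}$ is bounded, and the two traces agree on $Z^1$. Now interpolate $Q$ for $s\le1$ and the ordinary trace for $s\ge1$.

The map $A-\lambda:H^1_0\to H^{-1}$ is invertible for $\lambda=-\Lambda$ by Lax–Milgram, and then on $\rho(A_\gamma)$ by the resolvent identity. This gives the last assertion for $s=1$. Interpolate with $s=2$. ∎

### Principal parts

We now recover the decompositions with smooth symbols in [AGW, Theorems 5.5 and 5.7]. We use one standard fact about smooth symbols [H, Ch. XVIII]: for $\delta<1$, a scalar or Hilbert-space-valued symbol of class $S^m_{1,\delta}$ defines a bounded operator $H^{s+m}\to H^s$.

**Corollary 6.** *Assume $\tau=\min(\frac12-\frac{n-1}p,\,1-\frac nq)>0$. Let $0<\delta<1$ and $0<2\varepsilon<\min(\delta\tau,1-\delta)$. There are symbols $\pi_j\in S^1_{1,\delta}$ and Poisson symbol-kernels $k_j$, with*
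$$|\partial_x^\mu\partial_\xi^{\mu'}\partial_t^mk_j(x,t,\xi)|\le C_{\mu\mu'm}\langle\xi\rangle^{m-|\mu'|+\delta|\mu|}e^{-c_1t\langle\xi\rangle}\tag{17}$$
*for some $c_1>0$, such that the operators*
$$K^\sharp g=\sum_{j\ge1}\eta_j\bigl(k_j(x,t,D_x)\varphi_jg\bigr)\circ F_j^{-1},\qquad P^\sharp g=\sum_{j\ge1}\eta_j\sigma_j^{-1}\pi_j(x,D_x)\varphi_jg$$
*have bounded remainders*
$$K_\lambda-K^\sharp:\mathcal H^{s-1/2-\varepsilon s}\to H^s,\qquad P_\lambda-P^\sharp:\mathcal H^{s-1/2-\varepsilon s}\to\mathcal H^{s-3/2}\qquad(0\le s\le2).$$
*Also $P_\lambda-(P'^\sharp)^*:\mathcal H^{-1/2}\to\mathcal H^{-3/2+2\varepsilon}$ is bounded.*

*Proof.* Work in one chart. Sobolev embedding gives $a,\nabla h\in C^\tau$, hence $\alpha\in C^\tau$. The embeddings used in §2 now hold with $H^{1-\tau}$ in place of $H^1$, so
$$\||\nabla\alpha|\,w\|\le C\|w\|_{1-\tau}.\tag{18}$$
Let $\alpha_l$ be the mollification of $\alpha$ in $x$ at scale $2^{-\delta l}$. These matrices are uniformly elliptic and satisfy (18) uniformly, and $|\alpha-\alpha_l|\le C2^{-\delta\tau l}$.

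*The symbols.* For $l\ge1$ and $\xi\ne0$, consider the quadratic equation in $\kappa$
$$\alpha_l(x,0)z\cdot z=0,\qquad z=(i\xi,-\kappa).$$
By ellipticity it has no root on the imaginary axis. Deforming the matrix linearly to $I$ shows that it has exactly one root $\kappa_l(x,\xi)$ in the right half-plane. This root is simple, hence smooth in the matrix and in $\xi$. It is homogeneous of degree one, and $\operatorname{Re}\kappa_l/|\xi|$ is uniformly bounded below. Set $\kappa_0=1$.

With a dyadic partition of unity $1=\sum_{l\ge0}\Delta_l(\xi)$, put
$$k=\sum_l\Delta_l\,e^{-t\kappa_l},\qquad \pi=\sum_l\Delta_l\;e_n\cdot\alpha_l(x,0)(i\xi,-\kappa_l).$$
The chain rule gives (17), uniformly for each summand, and $\pi\in S^1_{1,\delta}$.

*One dyadic piece.* Let $g$ be a Schwartz function. Put $w_l=\operatorname{Op}(\Delta_le^{-t\kappa_l})g$, and let $\hat g_l$ be $\hat g$ restricted to $\operatorname{supp}\Delta_l$.

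Suppose a symbol is supported in $|\xi|\le2^{l+1}$ and its $\xi$-derivatives of order $m\le n$ are bounded by $B2^{-lm}$. Its kernel is then bounded by $CB2^{l(n-1)}(1+2^l|x-y|)^{-n}$, so its $L^2$ operator norm is at most $CB$. Hence, for some $c_2>0$,
$$\|\nabla^mw_l(\cdot,t)\|_{L^2_x}\le C2^{lm}e^{-c_22^lt}\|g_l\|\qquad(m=0,1,2).\tag{19}$$

Write
$$\operatorname{div}(\alpha\nabla w_l)=\alpha_l(x,0):\nabla^2w_l+\bigl(\alpha-\alpha_l(x,0)\bigr):\nabla^2w_l+\sum_{i,m}(\partial_i\alpha_{im})\partial_mw_l .$$
In the first term, the contributions with no $x$-derivative on the symbol cancel by the choice of $\kappa_l$. The rest gain a factor $2^{-(1-\delta)l}$ over (19) with $m=2$. The coefficient in the second term is $O(t^\tau+2^{-\delta\tau l})$. By (18), the third term has norm at most $C\|w_l\|_1^\tau\|w_l\|_2^{1-\tau}$.

The bounds on $\alpha-\alpha_l$ and (18) estimate $(\alpha-\alpha_l)\nabla w_l$ in $H^1$ in the same way. Integrating in $t$, with $\varepsilon_0=\min(\delta\tau,1-\delta)$, we get
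$$\|w_l\|_1+\|\operatorname{div}(\alpha\nabla w_l)\|+\|(\alpha-\alpha_l)\nabla w_l\|_1\le C2^{l(3/2-\varepsilon_0)}\|g_l\|.$$

*Summation.* We have $\sum_l\gamma_0(e_n\cdot\alpha_l\nabla w_l)=\pi(x,D_x)g$ exactly. So $w=k(x,t,D_x)g$ satisfies $\gamma_0w=g$ and
$$\|w\|_1+\|\operatorname{div}(\alpha\nabla w)\|+\|\gamma_0(e_n\cdot\alpha\nabla w)-\pi(x,D_x)g\|_{H^{1/2}}\le C\|g\|_{H^{3/2-2\varepsilon}}.\tag{20}$$
By (17), $\partial_t^mk$ is an $L^2(\mathbb R_+)$-valued symbol of order $m-\frac12$. Thus $k(x,t,D_x):H^{s-1/2}\to H^s(\mathbb R^n_+)$ is bounded for $s=0,2$. In particular, (20) extends to $g\in H^{3/2}$.

*Conclusion.* For $g\in\mathcal H^{3/2}$, (7), (8) and (20) give
$$\|(A-\lambda)K^\sharp g\|+\|\chi K^\sharp g-P^\sharp g\|_{\mathcal H^{1/2}}\le C\|g\|_{\mathcal H^{3/2-2\varepsilon}},$$
since the cutoff and lower-order terms are controlled by $\|w\|_1$. By (13),
$$(K_\lambda-K^\sharp)g=-R_\lambda(A-\lambda)K^\sharp g .$$
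This proves both assertions for $s=2$.

For $s=0$ all four operators are bounded. Here we use that $g\mapsto\varphi_jg$ is bounded $\mathcal H^{-1/2}\to H^{-1/2}(\mathbb R^{n-1})$, and $g\mapsto\eta_j\sigma_j^{-1}g$ is bounded $H^{-3/2}(\mathbb R^{n-1})\to\mathcal H^{-3/2}$. Both follow by duality, since surface measure is $\sigma_j\,dx$. Interpolation gives $0<s<2$.

Finally, by (2), $P_\lambda$ is the adjoint of $P'_{\bar\lambda}:\mathcal H^{3/2}\to\mathcal H^{1/2}$. The last assertion is therefore the adjoint of the case $s=2$ for $A'$. ∎

## References

[AGW] H. Abels, G. Grubb, I. G. Wood, *Extension theory and Kreĭn-type resolvent formulas for nonsmooth boundary value problems*, J. Funct. Anal. 266 (2014), 4037–4100; arXiv:1008.3281.

[B] J. Behrndt, *Boundary value problems for adjoint pairs of operators*, arXiv:2312.08955.

[BM] J. Behrndt, T. Micheler, *Elliptic differential operators on Lipschitz domains and abstract boundary value problems*, J. Funct. Anal. 267 (2014); arXiv:1307.7501.

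[BGW] B. M. Brown, G. Grubb, I. G. Wood, *M-functions for closed extensions of adjoint pairs of operators with applications to elliptic boundary problems*, Math. Nachr. 282 (2009); arXiv:0803.3630.

[GM] F. Gesztesy, M. Mitrea, *A description of all self-adjoint extensions of the Laplacian and Kreĭn-type resolvent formulas on non-smooth domains*, J. Anal. Math. 113 (2011), 53–172.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[G68] G. Grubb, *A characterization of the non-local boundary value problems associated with an elliptic operator*, Ann. Scuola Norm. Sup. Pisa 22 (1968), 425–513.

[G08] G. Grubb, *Krein resolvent formulas for elliptic boundary problems in nonsmooth domains*, Rend. Sem. Mat. Univ. Pol. Torino 66 (2008); arXiv:0810.2741.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

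[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[MM] M. M. Malamud, V. I. Mogilevskii, *Kreĭn type formula for canonical resolvents of dual pairs of linear relations*, Methods Funct. Anal. Topology 8 (2002).

[MS] V. Maz'ya, T. Shaposhnikova, *Theory of Sobolev Multipliers*, Springer, 2009.

[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[Mi] C. Miranda, *Sulle equazioni ellittiche del secondo ordine di tipo non variazionale, a coefficienti discontinui*, Ann. Mat. Pura Appl. 63 (1963), 353–386.

[PR] A. Posilicano, L. Raimondi, *Krein's resolvent formula for self-adjoint extensions of symmetric second-order elliptic differential operators*, J. Phys. A 42 (2009), 015204.

[R] V. S. Rychkov, *On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains*, J. London Math. Soc. 60 (1999), 237–257.

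[T] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
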